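\documentclass{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{A short proof of the regularity lemma for distal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernikov and Starchenko proved that hypergraphs definable in a distal structure have the definable
strong Erd\H{o}s--Hajnal property with respect to generically stable measures, and deduced a
regularity lemma with polynomial bounds. We derive these results directly from the definition of
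distality by indiscernible sequences. The proof of the strong Erd\H{o}s--Hajnal property consists of
an application of Ramsey's theorem and compactness, followed by an average over a finite probability
space. It treats all arities at once and uses no strong honest definitions, cuttings or smooth
measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $R\subseteq V_1\times\dotsb\times V_k$ be a relation, viewed as a $k$-partite hypergraph. A
product $X_1\times\dotsb\times X_k$ with $X_i\subseteq V_i$ is \emph{$R$-homogeneous} if it is
contained in $R$ or disjoint from $R$.

In a random bipartite graph, the smaller side of a homogeneous product has at most logarithmic size.
Graphs of geometric origin behave much better. Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir
\cite{APPRS} showed that semialgebraic binary relations have the \emph{strong Erd\H{o}s--Hajnal
property}: any two finite sets have subsets of proportional size whose product is homogeneous. Basu
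\cite{Basu} extended this to closed relations in o-minimal expansions of real closed fields.
Regularity lemmas for semialgebraic hypergraphs, in which almost all products of parts are
homogeneous, were obtained in \cite{FGLNP, FPS}.

Chernikov and Starchenko identified distality as the model theoretic source of these phenomena.
Their main theorem is the following.

\begin{thm}[{\cite[Theorems 1.9 and 3.1]{CS}}]\label{thm:intro}
For every relation $R\subseteq M^n\times M^m$ definable in a distal structure $\CM$ there are
$\delta>0$ and formulas $\psi_1(x,z_1)$, $\psi_2(y,z_2)$ with the following property. Whenever
$\mu_1$ and $\mu_2$ are generically stable measures on $M^n$ and $M^m$, there are instances $X_1$ of
$\psi_1$ and $X_2$ of $\psi_2$ such that $X_1\times X_2$ is $R$-homogeneous,
$\mu_1(X_1)\geq\delta$ and $\mu_2(X_2)\geq\delta$.
\end{thm}

We know of two earlier approaches to it. The one in \cite{CS} starts from strong honest definitions,
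whose existence was proved in \cite{ChSi} using Matou\v{s}ek's $(p,q)$-theorem \cite{Mat}. It goes
through a cutting lemma, and reaches hypergraphs by a density increment and an induction on the
arity. See \cite{CGS} and \cite[Section 2]{CS26} for later treatments by cuttings. The second
approach, due to Simon \cite{SiNote}, is shorter. It rests on his theorem that generically stable
measures in distal theories are smooth \cite{SiDistal}, on the approximation of definable sets under
smooth measures, and on the fact, deduced from the VC-theorem, that generic stability survives
ultraproducts. Both approaches have recently been extended to higher arity distality, in \cite{Tong}
and \cite{CW} respectively.

Our purpose is to show that Theorem~\ref{thm:intro} needs none of these intermediate results. Among
three points of a linear order, the middle one separates the other two. The definition of distality
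yields a general form of this observation (Claim~\ref{claim:finite}): in every sequence of $N$
tuples, where $N$ depends only on $R$, there are $k$ terms on which $R$ is decided by the way each of
them, separately, relates to the remaining $N-k$ terms. Now draw the sequence at random. Some fixed
set of $k$ positions works with probability at least $1/\binom Nk$. Freezing the other terms gives a
partition into boundedly many products, and the homogeneous ones have total measure at least
$1/\binom Nk$. This proves Theorem~\ref{thm:intro}, and its version for hypergraphs.

\begin{rem}
We have not seen Claim~\ref{claim:finite}, or this use of it, in the literature. The tools are old.
Claim~\ref{claim:insert} is Simon's, the extraction of indiscernibles is standard, and the averaging
is of the kind used for supersaturation \cite{ES}. The iteration in Section~\ref{sec:reg} is that of
\cite{FPS} and \cite[Section 5.2]{CS}. The count in Section~\ref{sec:asym} is a weighted form of the
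union bound familiar from geometric random sampling \cite{Cl} and sample compression \cite{LW}.
\end{rem}

The paper is arranged as follows. Section~\ref{sec:prelim} gives the definitions.
Section~\ref{sec:EH} proves Theorem~\ref{thm:intro}, for all arities and uniformly in the parameters
of $R$. Section~\ref{sec:reg} deduces the polynomial regularity lemma and the density version.
Section~\ref{sec:asym} is an independent supplement: for a reader who starts from strong honest
definitions, it gives a direct proof with explicit constants, in which one of the two measures is
arbitrary. We do not revisit the results of \cite{CS} on equipartitions or on the converse to
Theorem~\ref{thm:intro}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $\CM$ is an infinite structure with universe $M$, and $\UU$ is a sufficiently saturated
and homogeneous elementary extension of it. We write $a\equiv_A b$ if the tuples $a,b$ have the same
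type over $A$, and $[n]=\{1,\dotsc,n\}$. An \emph{instance} of a formula $\theta(x,z)$ is a set
$\theta(M,b)$ with $b\in M^{|z|}$. Sets are \emph{uniformly definable} in terms of some data if they
are instances of a formula depending only on that data. For NIP theories we refer to \cite{SiBook}.

\subsection{Distality}
The infinite sequences below are indexed by dense linear orders without endpoints. A cut
$I=I_1+I_2$ is \emph{Dedekind} if both parts are nonempty, $I_1$ has no last term and $I_2$ has no
first term. A tuple $d$ \emph{fills} this cut (over $e$) if $I_1+d+I_2$ is indiscernible (over $e$).
We use the original definition of distality, \cite[Definition 2.1]{SiDistal}; see also
\cite[Fact 6.4]{CS}.

\begin{defn}\label{def:distal}
An NIP theory is \emph{distal} if, whenever two tuples fill two distinct Dedekind cuts of an
indiscernible sequence, the sequence obtained by inserting both is indiscernible. A structure is
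distal if its theory is.
\end{defn}

\begin{claim}[{cf.\ \cite[Lemma 2.6]{SiDistal}}]\label{claim:insert}
Let $\CM$ be distal and let $I$ be a sequence in $\UU$, indiscernible over a finite tuple $e$. If
$d_1,\dotsc,d_k$ fill pairwise distinct Dedekind cuts of $I$ over $e$, then inserting all of them
gives an $e$-indiscernible sequence.
\end{claim}
\begin{proof}
Appending $e$ to every tuple, we may assume that $e$ is empty. Let $I'$ be $I$ with $d_1$ inserted.
By distality each of $d_2,\dotsc,d_k$ fills its cut in $I'$, and these cuts are still distinct and
Dedekind. Conclude by induction on $k$.
\end{proof}

\subsection{Keisler measures}
A \emph{Keisler measure} on $M^n$ is a finitely additive probability measure on the definable
subsets of $M^n$. It is \emph{finitely supported} if it is a convex combination of finitely many
point masses at points of $M^n$.

\begin{defn}\label{def:gs}
Let $\CM$ be NIP. A Keisler measure $\mu$ on $M^{|x|}$ is \emph{generically stable} if for every
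formula $\theta(x,z)$ and every $\gamma>0$ there is a finitely supported $\nu$ with
$|\mu(X)-\nu(X)|<\gamma$ for all instances $X$ of $\theta$.
\end{defn}

This is the form of the definition used in \cite[Section 2.4]{CS} and in \cite{SiNote}. It agrees
with the other usual forms by \cite[Theorem 3.2]{HPS}. Normalized counting measures on finite sets
satisfy it trivially.

\section{Strong Erd\H{o}s--Hajnal for definable hypergraphs}\label{sec:EH}

In this section and the next we fix a distal structure $\CM$ and a formula $\phi(x;w)$, where
$x=(x_1,\dotsc,x_k)$ and each $x_i$ is a tuple of variables. For $e\in M^{|w|}$ let
$R_e=\phi(M;e)$. Theorem~\ref{thm:intro} is the case $k=2$ of the following.

\begin{thm}\label{thm:main}
There are $\delta>0$ and formulas $\psi_i(x_i,z_i)$, $i\in[k]$, depending only on $\phi$, such that
for any $e\in M^{|w|}$ and any generically stable measures $\mu_i$ on $M^{|x_i|}$ there are instances
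$X_i$ of $\psi_i$ with $\mu_i(X_i)\geq\delta$ for which $X_1\times\dotsb\times X_k$ is
$R_e$-homogeneous.
\end{thm}

Below, $\Delta$ denotes a finite set of formulas, each of the form $\theta(x_i,y)$ for some
$i\in[k]$ and some tuple of variables $y$.

\begin{defn}
Let $A\subseteq M$ be finite. Two points of $M^{|x_i|}$ lie in the same \emph{$\Delta$-cell over
$A$} if they satisfy the same formulas $\theta(x_i,b)$, where $\theta(x_i,y)\in\Delta$ and $b$ is a
tuple from $A$. A \emph{$\Delta$-box over $A$} is a product of $k$ such cells, one in each
$M^{|x_i|}$.
\end{defn}

Two properties are immediate.
\begin{enumerate}[(a)]
\item The $\Delta$-boxes over $A$ partition $M^{|x|}$, and enlarging $\Delta$ or $A$ refines this
  partition.
\item If $0<|A|\leq r$, then the number of boxes is bounded, and the cells are uniformly definable,
  in terms of $\Delta$ and $r$. Indeed, the cell of $a$ is defined by the conjunction of the
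  boundedly many formulas $\theta(x_i,b)\leftrightarrow\theta(a,b)$.
\end{enumerate}

We write a tuple $c\in M^{|x|}$ as $(c^1,\dotsc,c^k)$ with $c^i\in M^{|x_i|}$. Suppose we are given
$e\in M^{|w|}$, a sequence $c_1,\dotsc,c_n\in M^{|x|}$ and a set
$J=\{j_1<\dotsb<j_k\}\subseteq[n]$. Put
\[
c_J=(c_{j_1}^1,\dotsc,c_{j_k}^k)\in M^{|x|},
\]
and let $A_J$ be the set of elements of $M$ that occur in $e$ or in some $c_j$ with $j\notin J$. We
call $J$ \emph{$\Delta$-good} if the $\Delta$-box over $A_J$ containing $c_J$ is $R_e$-homogeneous.
For fixed $\Delta$, $n$ and $J$ this is a first-order condition on $e,c_1,\dotsc,c_n$, and we use the
same terminology in $\UU$.

\begin{claim}\label{claim:finite}
There are $\Delta$ and $N>k$ such that, for all $e\in M^{|w|}$ and $c_1,\dotsc,c_N\in M^{|x|}$, some
$k$-element set $J\subseteq[N]$ is $\Delta$-good.
\end{claim}
\begin{proof}
Call a finite sequence \emph{$\Delta$-bad over $e$} if no $J$ is $\Delta$-good for it. By (a), this
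property is inherited by subsequences and is preserved when $\Delta$ shrinks. If the claim fails,
then for every $\Delta$ there are arbitrarily long $\Delta$-bad sequences, each over its own $e$. By
Ramsey's theorem we may take them to be indiscernible over $e$ for any prescribed finite set of
formulas. So by compactness there are, in $\UU$, a tuple $e$ and an $e$-indiscernible sequence
$(c_j:j\in\QQ)$ all of whose finite subsequences are $\Delta$-bad over $e$ for every $\Delta$.

Let $I=(c_j:j\in\QQ\setminus[k])$ and $c=(c_1^1,\dotsc,c_k^k)$. For every $\Delta$ and every finite
part $I_0$ of $I$, the $\Delta$-box of $c$ over $eI_0$ is not homogeneous, because the subsequence
formed by $I_0$ and $c_1,\dotsc,c_k$ is bad. By compactness there is a tuple $a=(a^1,\dotsc,a^k)$ in
$\UU$ with
\[
a^i\equiv_{eI}c_i^i\ \text{ for all }i\in[k],\qquad\text{and}\qquad
\models\phi(a;e)\leftrightarrow\neg\phi(c;e).
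\]
For each $i$ let $d_i$ be the image of $c_i$ under an automorphism that fixes $eI$ pointwise and
sends $c_i^i$ to $a^i$. Then $d_i$ fills, over $e$, the Dedekind cut of $I$ left by $c_i$. By
Claim~\ref{claim:insert}, inserting all the $d_i$ into $I$ gives an $e$-indiscernible sequence. Hence
\[
(d_1,\dotsc,d_k)\equiv_e(c_{k+1},\dotsc,c_{2k})\equiv_e(c_1,\dotsc,c_k).
\]
Taking the $i$-th component of the $i$-th tuple we get $a\equiv_e c$, a contradiction.
\end{proof}

Fix such $\Delta$ and $N$, and put
\[
\eta=\binom Nk^{-1},\qquad r=|w|+(N-k)|x|.
\]
By (b), there is a bound $L\geq2$ on the number of $\Delta$-boxes over a set of at most $r$ elements.

\begin{claim}\label{claim:average}
Let $e\in M^{|w|}$, let $\nu_i$ be a finitely supported measure on $M^{|x_i|}$ for $i\in[k]$, and let
$\nu=\nu_1\times\dotsb\times\nu_k$. There is $A\subseteq M$ with $0<|A|\leq r$ such that the
$R_e$-homogeneous $\Delta$-boxes over $A$ have total $\nu$-measure at least $\eta$.
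\end{claim}
\begin{proof}
Draw $c_1,\dotsc,c_N$ independently according to $\nu$. By Claim~\ref{claim:finite}, one of the
$\binom Nk$ sets $J$ is $\Delta$-good with probability at least $\eta$. Fix this $J$, and fix values
of the $c_j$, $j\notin J$, for which the conditional probability is still at least $\eta$. These
values determine $A=A_J$. The tuple $c_J$ is independent of them and has distribution $\nu$. So the
conditional probability equals the total $\nu$-measure of the homogeneous boxes over $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=\eta/(2L)$. By (b), choose $\psi_i$ so that every $\Delta$-cell in $M^{|x_i|}$ over a
nonempty set of at most $r$ elements is an instance of $\psi_i$. Given $\mu_i$, choose a finitely
supported $\nu_i$ within $\delta$ of $\mu_i$ on all instances of $\psi_i$.
Claim~\ref{claim:average} gives a homogeneous box $X_1\times\dotsb\times X_k$ with
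$\prod_i\nu_i(X_i)\geq\eta/L=2\delta$. Each factor is then at least $2\delta$, so
$\mu_i(X_i)\geq\delta$.
\end{proof}

\section{Regularity lemma and the density version}\label{sec:reg}

We keep $\Delta$, $\eta$, $r$ and $L$ from the previous section. Given $e$ and measures
$\mu_1,\dotsc,\mu_k$, the \emph{defect} of a finite partition of $M^{|x|}$ into definable products is
the sum of $\prod_i\mu_i(X_i)$ over its members $X_1\times\dotsb\times X_k$ that are not
$R_e$-homogeneous. Refining a partition does not increase its defect.

\begin{thm}\label{thm:reg}
There is $c=c(\phi)$ with the following property. Let $0<\varepsilon\leq\frac12$, let
$e\in M^{|w|}$, and let $\mu_i$ be generically stable measures on $M^{|x_i|}$. Then each $M^{|x_i|}$
has a partition $\CP_i$ into at most $\varepsilon^{-c}$ sets, uniformly definable in terms of $\phi$
and $\varepsilon$, such that the partition $\{X_1\times\dotsb\times X_k:X_i\in\CP_i\}$ has defect at
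most $\varepsilon$. If $|x_1|=\dotsb=|x_k|$, one can take $\CP_1=\dotsb=\CP_k$.
\end{thm}

Taking all $\mu_i$ equal to a measure concentrated on a definable set $P$, and intersecting the parts
with $P$, we get the distal regularity lemma \cite[Theorem 5.8]{CS}. For the polynomial bound we need
the following form of the Sauer--Shelah lemma (see \cite[Fact 2.4]{CS} or \cite[Chapter 6]{SiBook}).

\begin{fact}\label{fact:SS}
In an NIP structure, for every finite $\Delta$ there is $d$ such that the number of $\Delta$-cells
over a nonempty finite set $A$ is $O(|A|^d)$.
\end{fact}

\begin{claim}\label{claim:iterate}
Let $e\in M^{|w|}$ and let $\nu_1,\dotsc,\nu_k$ be finitely supported. For every $t\geq0$ there is
$A_t\subseteq M$ with $0<|A_t|\leq rL^t$ such that the partition into $\Delta$-boxes over $A_t$ has
defect at most $(1-\eta)^t$.
\end{claim}
\begin{proof}
Along with $A_t$ we construct a partition $\mathcal Q_t$ of $M^{|x|}$ into at most $L^t$ products,
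each a union of boxes over $A_t$, with defect at most $(1-\eta)^t$. This suffices, since the boxes
over $A_t$ refine $\mathcal Q_t$. Start with the trivial partition and any singleton $A_0$.

For each non-homogeneous $X=X_1\times\dotsb\times X_k\in\mathcal Q_t$ of positive measure, apply
Claim~\ref{claim:average} to the measures $\nu_i$ conditioned on $X_i$, and call the resulting set
$A_X$. The boxes over $A_X$ cut $X$ into at most $L$ products, and the non-homogeneous ones carry at
most a fraction $1-\eta$ of the measure of $X$. Making all these cuts gives $\mathcal Q_{t+1}$. The
set $A_{t+1}=A_t\cup\bigcup_XA_X$ has at most $2rL^t\leq rL^{t+1}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $t=\lceil\eta^{-1}\ln(2/\varepsilon)\rceil$, so that $(1-\eta)^t\leq\varepsilon/2$, and let
\[
s=rL^t\leq rL\,(2/\varepsilon)^{(\ln L)/\eta}.
\]
By Fact~\ref{fact:SS} and $\varepsilon\leq\frac12$, there is $c=c(\phi)$ such that every set of at
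most $s$ elements has at most $K=\varepsilon^{-c}$ boxes over it. By (b), the cells over such sets
are uniformly definable in terms of $\phi$ and $\varepsilon$. So we can choose finitely supported
$\nu_i$ within $\varepsilon/(2kK)$ of $\mu_i$ on all these cells. On each box over such a set, the
numbers $\prod_i\mu_i(X_i)$ and $\prod_i\nu_i(X_i)$ differ by at most $\varepsilon/(2K)$.

Let $A_t$ be given by Claim~\ref{claim:iterate} for the $\nu_i$, and let $\CP_i$ consist of the cells
in $M^{|x_i|}$ over $A_t$. The defect with respect to the $\mu_i$ is at most
$\varepsilon/2+K\cdot\varepsilon/(2K)=\varepsilon$. If all $|x_i|$ are equal, replace each $\CP_i$ by
the common refinement of $\CP_1,\dotsc,\CP_k$, which has at most $\prod_i|\CP_i|\leq K$ parts.
\end{proof}

The density version \cite[Proposition 4.4 and Corollary 4.6]{CS} follows, with a bound that is
polynomial in the density.

\begin{cor}\label{cor:density}
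Let $\mu_i$ be generically stable measures on $M^{|x_i|}$, and let $\omega$ be a Keisler measure on
$M^{|x|}$ with $\omega(\prod_iX_i)=\prod_i\mu_i(X_i)$ for all definable $X_i$. If
$\omega(R_e)\geq\alpha>0$, then there are sets $X_i$, uniformly definable in terms of $\phi$ and
$\alpha$, such that $\prod_iX_i\subseteq R_e$ and $\mu_i(X_i)\geq(\alpha/2)^{ck+1}$ for all $i$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:reg} with $\varepsilon=\alpha/2$. The products contained in $R_e$ and the
non-homogeneous products together cover $R_e$, so the former have total measure at least
$\varepsilon$. There are at most $\varepsilon^{-ck}$ of them, so one has measure at least
$\varepsilon^{ck+1}$.
\end{proof}

\section{An asymmetric version with explicit constants}\label{sec:asym}

The number $N$ above comes from compactness. The proof in \cite{CS} gives explicit bounds once a
strong honest definition is supplied, and for $k=2$ it allows one measure to be arbitrary. We show
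that a direct count gives both of these features. The following fact is used only here.

\begin{fact}[\cite{ChSi}; see {\cite[Fact 2.5]{CS}}]\label{fact:SHD}
Let $\CM$ be distal. For every formula $\phi(x,y)$ there is a formula $\psi(x,y_1,\dotsc,y_l)$,
$l\geq1$, with the following property. If $B\subseteq M^{|y|}$ is finite and $|B|\geq2$, then every
$a\in M^{|x|}$ lies in some set $\psi(M,b_1,\dotsc,b_l)$, with $b_1,\dotsc,b_l\in B$, that is
contained in or disjoint from each of the sets $\phi(M,b)$, $b\in B$.
\end{fact}

Parameters in $\phi$ are allowed, since they can be appended to the tuples in $B$. Fix $\phi$ and
$\psi$. Let $\chi_1,\chi_2,\chi_3$ be the formulas $\psi$, $\phi(x,y_1)$ and $\neg\phi(x,y_1)$, all
in the variables $x,y_1,\dotsc,y_l$, and call their instances \emph{chambers}. For a chamber $C$ put
\[
C^+=\{b:C\subseteq\phi(M,b)\},\qquad C^-=\{b:C\cap\phi(M,b)=\emptyset\}.
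\]
Both $C\times C^+$ and $C\times C^-$ are homogeneous for the relation defined by $\phi$. By the usual
coding of finitely many formulas into one, the sets $C$ and $C^\pm$ are uniformly definable.

\begin{thm}\label{thm:asym}
Let $n>l$, $\alpha=1/(3n^l)$ and $\beta<\frac12\alpha^{1/(n-l)}$. For any Keisler measure $\mu$ on
$M^{|x|}$ and any generically stable measure $\nu$ on $M^{|y|}$ there is a chamber $C$ with
$\mu(C)\geq\alpha$ and $\max\{\nu(C^+),\nu(C^-)\}>\beta$.
\end{thm}
\begin{proof}
The inequality on $\beta$ is strict, so by approximating $\nu$ on the sets $C^\pm$ it suffices to
treat a finitely supported $\nu$ and to find $C$ with $\mu(C)\geq\alpha$ and
$q(C):=\nu(C^+\cup C^-)\geq\alpha^{1/(n-l)}$.

Draw $b_1,\dotsc,b_n$ independently according to $\nu$. For $s\in[3]$ and $\sigma\in[n]^l$ let
$C_{s,\sigma}=\chi_s(M,b_{\sigma(1)},\dotsc,b_{\sigma(l)})$, and call this chamber \emph{uncrossed}
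if every $b_j$ lies in $C_{s,\sigma}^+\cup C_{s,\sigma}^-$. The uncrossed chambers always cover
$M^{|x|}$: use Fact~\ref{fact:SHD}, or $\chi_2$ and $\chi_3$ if all the $b_j$ coincide. At least
$n-l$ indices do not occur in $\sigma$. So, given $b_{\sigma(1)},\dotsc,b_{\sigma(l)}$, the chamber
$C_{s,\sigma}$ is uncrossed with probability at most $q(C_{s,\sigma})^{n-l}$. Therefore
\[
1\leq\mathbb E\sum_{C_{s,\sigma}\text{ uncrossed}}\mu(C_{s,\sigma})
\leq\sum_{s,\sigma}\mathbb E\bigl[\mu(C_{s,\sigma})\,q(C_{s,\sigma})^{n-l}\bigr].
\]
The last sum has $1/\alpha$ terms, so some chamber satisfies $\mu(C)\,q(C)^{n-l}\geq\alpha$. Both
factors are at most $1$, hence each is at least $\alpha$.
\end{proof}

\begin{rem}
Since $\alpha^{1/(n-l)}\to1$ as $n\to\infty$, every $\beta<\frac12$ is allowed for a suitable $n$,
which recovers \cite[Theorem 3.6]{CS}. The choice $n=l+1$ gives Theorem~\ref{thm:intro} with any
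$\delta<1/(6(l+1)^l)$.
\end{rem}

\end{document}
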